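\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\one}{\mathbf{1}}

\title{Transversal bases of sparse paving matroids\\
and the Integer Carath\'eodory Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polytope $P$ has the \emph{Integer Carath\'eodory Property} if, for each
positive integer $k$, each integer vector in $kP$ is a sum of $k$ integer
vectors in $P$ among which the distinct ones are affinely independent.
Gijswijt and Regts asked whether this holds for the common base polytope of
two strongly base orderable matroids. Their question reduces to the case where
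one matroid is a partition matroid. We answer it affirmatively when the other
matroid is sparse paving. More precisely, for every sparse paving matroid and
every partition matroid, the property is equivalent to the integer
decomposition property, and a single $M(K_4)$ configuration is the only
obstruction to both. The general question remains open.
\end{abstract}

\section{Introduction}
A polytope $P\subseteq\R^n$ has the \emph{integer decomposition property} if,
for each positive integer $k$, each integer vector $w\in kP$ can be written as
\begin{equation}\label{eq:decomposition}
w=n_1x_1+\cdots+n_tx_t,\qquad n_1+\cdots+n_t=k,
\end{equation}
with $x_i\in P\cap\Z^n$ and positive integers $n_i$. If the $x_i$ can always be
chosen affinely independent, then $P$ has the \emph{Integer Carath\'eodory
Property} (ICP). In that case $t\le\dim P+1$.

The two properties differ. Improving on Cook, Fonlupt and Schrijver
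\cite{CFS}, Seb\H o \cite{Sebo} showed that the integer decomposition property
allows one to take $t\le 2\dim P$ when $\dim P>0$. Bruns et al.\ \cite{BGHMW}
found a five-dimensional polytope with this property for which $t=7$ is needed.

Gijswijt and Regts \cite{GR} proved the ICP for matroid base polytopes, for
polyhedra given by totally unimodular matrices, and for their projections.
Backman and Liu \cite{BL} later constructed regular unimodular triangulations
of matroid base polytopes. For delta-matroid polytopes, Vall\'ee \cite{Vallee}
obtained triangulations in which all normalized volumes are powers of two.

Less is known for the common bases of two matroids. Even the integer
decomposition property can fail. The classical example is the cycle matroid
$M(K_4)$ together with the partition of the edges of $K_4$ into three perfect
matchings. Davies and McDiarmid \cite{DM} showed that it does hold when both
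matroids are strongly base orderable. Gijswijt and Regts proved the ICP for two
gammoids, using a flow formulation, and asked whether it extends to all pairs
of strongly base orderable matroids \cite[Question~1]{GR}.

A standard construction, recalled in Section~\ref{sec:matroids}, reduces this
question to the case where one matroid is a partition matroid. By this we
always mean that its bases contain exactly one element of each part. We treat
the case where the other matroid is sparse paving. Asymptotically almost all
matroids are conjectured to be of this kind \cite{MNWW}. We prove that the
$M(K_4)$ example is then the only obstruction to the ICP, whether or not the
matroid is strongly base orderable (Theorem~\ref{thm:matroid}). The closest
earlier packing result that we know for such pairs is the proof of Rota's basis
conjecture for paving matroids by Geelen and Humphries \cite{GH}, which does
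not address affine independence.

This falls short of a full answer to the question of Gijswijt and Regts, and it
does not improve the general bounds on $t$.

We use the greedy scheme of \cite{CFS,Sebo}: subtract a vertex until a smaller
face is reached. The step length is an integer whenever the vertex has lattice
distance one from a facet that stops it. For compressed polytopes this is
automatic (see \cite{Sullivant}). Our polytopes can have exponentially many
facets of large width, and the work lies in finding a vertex for which the
distance is nevertheless one.

Section~\ref{sec:codes} introduces the polytopes obtained by cutting vertices
off a product of simplices, and determines which of them have the ICP. The
lemma that supplies the greedy step is proved in Section~\ref{sec:step}.
Section~\ref{sec:matroids} gives the applications to matroids and
delta-matroids, and closes with two questions.

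\section{Products of simplices with vertices cut off}\label{sec:codes}
Let $E$ be a finite set, partitioned into nonempty \emph{parts}
$E_1,\ldots,E_r$, where $r\ge1$. A \emph{word} is a subset of $E$ containing
exactly one element of each part. We identify words with their incidence
vectors. The \emph{distance} between two words is $d(x,y):=r-|x\cap y|$, and
words at distance one are \emph{adjacent}. For a word $u$ and $e\notin u$, we
write $u^e$ for the word adjacent to $u$ that contains $e$.

A \emph{code} is a set $R$ of pairwise nonadjacent words. Words outside $R$ are
called \emph{allowed}. We will often use that a word adjacent to a member of
$R$ is allowed.

For $w\in\R^E$ and $X\subseteq E$ put $w(X):=\sum_{e\in X}w(e)$. For a word $u$
define the linear function
\[
\delta_u(w):=(r-1)\,w(E_1)-w(u).
\]
On words it takes the values $\delta_u(x)=d(x,u)-1$. To a code $R$ we associate
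the cone and the polytope
\begin{align*}
K_R&:=\{w\in\R^E\mid w\ge0,\ w(E_1)=\cdots=w(E_r),\
        \delta_u(w)\ge0\text{ for all }u\in R\},\\
P_R&:=\{w\in K_R\mid w(E_1)=1\}.
\end{align*}
The integer points of $P_R$ are exactly the allowed words.

A \emph{tetrahedron} is a set of four words of the form
\begin{equation}\label{eq:tetra}
S\cup\{a,b,c\},\quad S\cup\{a,b',c'\},\quad
S\cup\{a',b,c'\},\quad S\cup\{a',b',c\},
\end{equation}
where $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$ are two-element subsets of three
different parts and $S$ contains one element of each remaining part.

\begin{theorem}\label{thm:main}
For every code $R$ the following are equivalent.
\begin{description}
\item[(i)] $P_R$ has the ICP.
\item[(ii)] $P_R$ has the integer decomposition property.
\item[(iii)] Every integer vector in $2P_R$ is a sum of two allowed words.
\item[(iv)] $R$ contains no tetrahedron.
\end{description}
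If these conditions hold, then $P_R$ is a union of unimodular simplices.
\end{theorem}

The main ingredient is the following lemma, whose proof occupies
Section~\ref{sec:step}.

\begin{lemma}\label{lem:step}
Suppose that $r\ge2$, that every part has at least two elements, and that the
code $R$ contains no tetrahedron. Let $w\in K_R$ satisfy $w(e)>0$ for all
$e\in E$ and $\delta_u(w)>0$ for all $u\in R$. Then there are an allowed word
$x$ and a number $\lambda>0$ such that $w':=w-\lambda x$ belongs to $K_R$ and
\begin{equation}\label{eq:stop}
\begin{array}{l}
w'(e)=0\text{ for some }e\in x,\text{ or}\\[2pt]
\delta_u(w')=0\text{ for some }u\in R\text{ with }d(x,u)=2.
\end{array}
\end{equation}
\end{lemma}

Call a list of words $x_1,\ldots,x_t$ \emph{triangular} if there are linear
functions $f_1,\ldots,f_t$ on $\R^E$ with integer coefficients such that
\[
f_i(x_i)=1,\qquad f_i(x_j)=0\quad\text{for }j>i.
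\]
If $w=\sum_i\lambda_ix_i$ for such a list, then
$\lambda_i=f_i(w)-\sum_{j<i}\lambda_jf_i(x_j)$. So the $x_i$ are linearly
independent, and the $\lambda_i$ are integers whenever $w$ is an integer
vector. In particular, the convex hull of the $x_i$ is a unimodular simplex.

\begin{proposition}\label{prop:triangular}
If the code $R$ contains no tetrahedron, then every $w\in K_R$ is a linear
combination, with positive coefficients, of a triangular list of allowed words.
\end{proposition}

\begin{proof}
We use induction on $|E|$. For $w=0$ take the empty list, so let $w\ne0$. If
$r=1$, then the words are the unit vectors and $\delta_u(w)=-w(u)$. Hence the
words in the support of $w$ are allowed, and they form the required list. From
now on let $r\ge2$.

Suppose that some part consists of one element. Delete this element from $E$
and from all words. This changes neither the distances nor the numbers
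$\delta_u(w)$. Apply the induction hypothesis and put the element back into
each word. So we may assume that all parts have at least two elements.

Suppose next that $w(e)=0$ for some $e$. Delete $e$ from $E$ and discard the
members of $R$ that contain $e$. A word avoiding $e$ is allowed for the smaller
code exactly when it is allowed for $R$. So the induction hypothesis applies
again.

Now suppose that $\delta_u(w)=0$ for some $u\in R$, and put $k:=w(E_1)$. Then
$w(E\setminus u)=k$, and we claim that
\begin{equation}\label{eq:corner}
w=\sum_{e\notin u}w(e)\,u^e.
\end{equation}
This is clear for the coordinates outside $u$. At the element $u_i$ of
$u\cap E_i$, the right-hand side equals $k-w(E_i\setminus u)=w(u_i)$. The words
$u^e$ are allowed, and the coordinate functions outside $u$ show that they form
a triangular list. It remains to omit the terms with coefficient zero.

In the remaining case, Lemma~\ref{lem:step} gives $w=\lambda x+w'$. By
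\eqref{eq:stop}, there is a function $f$, either a coordinate function or some
$\delta_u$, with $f(x)=1$ and $f(w')=0$. The cases already treated express $w'$
by a triangular list $x_1,\ldots,x_t$ of allowed words with positive
coefficients. Since $f$ is nonnegative on allowed words, it vanishes on every
$x_i$. Thus $x,x_1,\ldots,x_t$ is triangular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate.

Suppose that $R$ contains the tetrahedron \eqref{eq:tetra}. Let $w$ be $2$ on
$S$, be $1$ on $a,a',b,b',c,c'$, and be $0$ elsewhere. The eight words in the
support of $w$ are the vertices of a three-dimensional cube. The four words not
listed in \eqref{eq:tetra} are allowed, and their average is $\frac12w$. So
$w\in2P_R$. Two words with sum $w$ are opposite vertices of this cube, and
hence one of them is in $R$. This proves (iii)$\Rightarrow$(iv).

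Finally assume (iv), and let $w\in kP_R$. Write $w=\sum_i\lambda_ix_i$ as in
Proposition~\ref{prop:triangular}. Summing over $E_1$ gives
$\sum_i\lambda_i=k$. If $w$ is an integer vector, then the $\lambda_i$ are
integers, which proves (i). For $k=1$ and arbitrary $w\in P_R$, we obtain a
unimodular simplex in $P_R$ that contains $w$.
\end{proof}

\section{Finding a step at distance one}\label{sec:step}
In this section we prove Lemma~\ref{lem:step}, and we keep its hypotheses
throughout. Its statement is invariant under scaling $w$. So we may assume that
\begin{equation}\label{eq:normal}
\min\bigl(\{w(e)\mid e\in E\}\cup\{\delta_u(w)\mid u\in R\}\bigr)=1.
\end{equation}
Put $k:=w(E_1)$. This is a real number with $k\ge|E_i|\ge2$ for all $i$. For
$u\in R$ define
\begin{equation}\label{eq:tau}
\tau(u):=r-1-\delta_u(w)\ \le\ r-2.
\end{equation}
For every word $x$ we have $w-x\ge0$ and $\delta_u(w-x)=|x\cap u|-\tau(u)$.

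Call a word $x$ \emph{good} if it is allowed and
\begin{equation}\label{eq:good}
|x\cap u|\ge\tau(u)\qquad\text{for all }u\in R.
\end{equation}
Then $w-x\in K_R$. Call $u\in R$ \emph{critical} if $\tau(u)>0$. The inequality
in \eqref{eq:good} holds automatically if $u$ is not critical, and by
\eqref{eq:tau} it also holds if $d(x,u)\le2$. The next lemma severely limits
how two critical words can occur together.

\begin{lemma}\label{lem:pair}
Let $u,v\in R$ be distinct. Put $\varepsilon_i:=1$ if they differ in $E_i$, and
$\varepsilon_i:=2$ if they agree there. Then
\begin{equation}\label{eq:pair}
\tau(u)+\tau(v)\ \le\ 2-(d(u,v)-2)(k-2)-\sum_{i=1}^r\varepsilon_i(|E_i|-2).
\end{equation}
In particular, $\tau(u)+\tau(v)\le2$.
\end{lemma}

\begin{proof}
Put $\beta(e):=k-1-w(e)$ for $e\in E$. Then $\tau(u)=k-1-\beta(u)$, and
likewise for $v$. All entries of $w$ are at least one. Hence for distinct
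$e,e'\in E_i$,
\begin{align*}
\beta(e)&=w(E_i\setminus\{e\})-1\ \ge\ |E_i|-2,\\
\beta(e)+\beta(e')&=k-2+w(E_i\setminus\{e,e'\})\ \ge\ (k-2)+(|E_i|-2).
\end{align*}
Summing over the parts gives
$\beta(u)+\beta(v)\ge d(u,v)(k-2)+\sum_i\varepsilon_i(|E_i|-2)$, which is
\eqref{eq:pair}.
\end{proof}

When all parts have two elements, we write $\bar x:=E\setminus x$. This is the
only word disjoint from $x$.

\begin{lemma}\label{lem:opposite}
If $r\ge3$ and all parts have two elements, then there is a word $x$ such that
$x$ and $\bar x$ are both allowed.
\end{lemma}

\begin{proof}
Otherwise the two codes $R$ and $\{\bar u\mid u\in R\}$ cover all words. Then
exactly one of any two adjacent words is in $R$. So $R$ is a colour class of
the $r$-dimensional cube graph, and it contains a tetrahedron because $r\ge3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
If $r=2$, take any allowed word $x$, and take $\lambda$ maximal subject to
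$w-\lambda x\in K_R$. All distances are at most two, so \eqref{eq:stop} holds.
Let $r\ge3$.

First suppose that $\delta_u(w)=1$ for some $u\in R$, that is,
$\tau(u)=r-2$. Some word $x$ at distance two from $u$ is allowed, since
otherwise $u$ would lie in a tetrahedron of $R$. We claim that $x$ is good. If
$v\ne u$ is critical, then \eqref{eq:pair} forces $r=3$, all parts to have two
elements, and $\tau(v)\le1$. In that situation $\bar x$ is adjacent to $u$, so
$v\neq\bar x$ and $|x\cap v|\ge1$. This proves the claim, and we take
$\lambda=1$.

By \eqref{eq:normal}, we may now assume that $w(e)=1$ for some $e\in E_1$,
after renumbering the parts. It suffices to find a good word containing $e$ and
to take $\lambda=1$. We will do so except in one configuration, which is
treated at the end.

Of two adjacent words containing $e$, at least one is allowed. It is good if
there are no critical words. If there is exactly one critical word $u$, then
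any word adjacent to $u$ and containing $e$ is good, and such a word exists.

So assume that there are at least two critical words. By \eqref{eq:pair},
either all parts have two elements, or one part has three and the others have
two.

\medskip\noindent\emph{Case 1: one part has three elements.}
Here $k\ge3$. By \eqref{eq:pair}, any two critical words $u,v$ have distance
two, differ in the part of size three, and satisfy $\tau(u)+\tau(v)\le1$. They
therefore differ in exactly one part of size two. The cube graph has no
triangles, so there are exactly two critical words $u$ and $v$. Every allowed
word meeting both of them is good. Note that $|u\cap v|=r-2\ge1$.

If $e\in u$, choose a part in which $u$ and $v$ differ and which does not
contain $e$. Changing $u$ in this part gives an allowed word that contains $e$
and $u\cap v$.

If $e\notin u$, then $u^e$ is allowed and meets $u$. It also meets $v$, except
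possibly when $u\cap v$ consists of a single element of $E_1$. In that case
$r=3$, and we can write $u=\{a,b,c\}$, $v=\{a',b',c\}$ and $e=c'$. The words
$\{a,b',c'\}$ and $\{a',b,c'\}$ contain $e$ and meet both $u$ and $v$. At least
one of them is allowed, because together with $u$ and $v$ they form a
tetrahedron.

\medskip\noindent\emph{Case 2: all parts have two elements, and $\tau(u)\le1$
for all $u\in R$.}
Take $x$ as in Lemma~\ref{lem:opposite}. Both $x$ and $\bar x$ meet every
member of $R$, so both are good. One of them contains $e$.

\medskip\noindent\emph{Case 3: all parts have two elements, and $\tau(u)>1$ for
some $u\in R$.}
By \eqref{eq:tau} we have $r\ge4$. By \eqref{eq:pair} we have $\tau(v)<1$ for
all other $v\in R$. Since there is a second critical word, also $\tau(u)<2$.

Represent each word by the set $X\subseteq\{1,\ldots,r\}$ of indices of the
parts in which it differs from $u$. Write $\bar X$ for the complementary set.
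The bounds on $\tau$ show that
\begin{equation}\label{eq:criterion}
X\text{ is good whenever $X$ and $\bar X$ are allowed and }|X|\le r-2.
\end{equation}

Suppose that $e\in u$. We need a good set not containing $1$. As
$\emptyset\in R$ and $R$ has no tetrahedron, one of $\{2,3\}$, $\{2,4\}$,
$\{3,4\}$ is allowed, say $\{2,3\}$. The set $\{2\}$ is allowed too. The
complements of these two sets are adjacent, so one complement is allowed. Now
\eqref{eq:criterion} applies.

Suppose that $e\notin u$. We need a good set containing $1$. The set $\{1\}$ is
allowed, so by \eqref{eq:criterion} we may assume that
\begin{equation}\label{eq:far}
\{2,\ldots,r\}\in R.
\end{equation}
For each $j\ge2$ the complement of $\{1,j\}$ is then allowed. So we may also
assume that
\begin{equation}\label{eq:near}
\{1,j\}\in R\qquad(j=2,\ldots,r).
\end{equation}
Consequently $\{1,2,3\}$, $\{1,2,4\}$ and $\{1,3,4\}$ are allowed. Their
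complements form a tetrahedron with the word in \eqref{eq:far}, so one of these
complements is allowed. If $r\ge5$, then \eqref{eq:criterion} gives the
required good set.

It remains to consider $r=4$. Now
\[
R=\bigl\{\emptyset,\ \{1,2\},\ \{1,3\},\ \{1,4\},\ \{2,3,4\}\bigr\},
\]
since every other word is adjacent to one of these five. Write
$E_i=\{u_i,e_i\}$ with $u_i\in u$, and put $w(e_i)=1+\alpha_i$. Then
$w(u_i)=k-1-\alpha_i$, all $\alpha_i$ are nonnegative, and $\alpha_1=0$. The
inequality $\tau(u)>1$ reads
\begin{equation}\label{eq:alpha}
\alpha_2+\alpha_3+\alpha_4<k-2.
\end{equation}
Take the allowed word $x=\{u_1,e_2,u_3,u_4\}$, which is represented by $\{2\}$,
and put
\[
\lambda:=\min\{1+\alpha_2,\ \delta_{\{2,3,4\}}(w)\}.
\]
We check that $w-\lambda x\in K_R$. By \eqref{eq:alpha} we have
$w(u_j)>1+\alpha_2$ for $j=1,3,4$, so $w-\lambda x\ge0$. The words $\emptyset$
and $\{1,2\}$ are adjacent to $x$, so their constraints are unaffected. The
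word $\{2,3,4\}$ has distance two from $x$, and its constraint holds by the
choice of $\lambda$. The word $\{1,3\}$ has distance three from $x$, and
\eqref{eq:alpha} gives
\[
\delta_{\{1,3\}}(w)=k+\alpha_2-\alpha_3+\alpha_4
>2+2\alpha_2+2\alpha_4\ge2\lambda.
\]
The word $\{1,4\}$ is handled in the same way. Finally, \eqref{eq:stop} holds
by the choice of $\lambda$.
\end{proof}

\section{Sparse paving matroids}\label{sec:matroids}
For background on matroids we refer to \cite{Schrijver}. We write $B(M)$ for
the base polytope of a matroid $M$. A matroid of rank $r$ is \emph{sparse
paving} if any two of its dependent $r$-element sets share at most $r-2$
elements. Let $N$ be the partition matroid whose bases are the words of the
partition $E_1,\ldots,E_r$. If $M$ is a sparse paving matroid of rank $r$ on
$E$, then the words that are dependent in $M$ form a code.

\begin{theorem}\label{thm:matroid}
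Let $M$ be a sparse paving matroid of rank $r$ on $E$, and let
$P:=B(M)\cap B(N)$. The following are equivalent.
\begin{description}
\item[(i)] $P$ has the ICP.
\item[(ii)] $P$ has the integer decomposition property.
\item[(iii)] No four words that are dependent in $M$ form a tetrahedron.
\end{description}
These conditions hold for every partition into $r$ parts if $M$ has no
$M(K_4)$-minor.
\end{theorem}

\begin{proof}
Let $R$ be the code of dependent words. The allowed words are the common bases
of $M$ and $N$, so $P$ contains their convex hull. Also $P\subseteq P_R$,
because $x(u)\le r-1$ is valid for $B(M)$ when $u\in R$.

If (iii) holds, then Theorem~\ref{thm:main} shows that $P_R$ is the convex hull
of the allowed words and has the ICP. Hence $P=P_R$, and (i) follows. Clearly
(i) implies (ii). If (iii) fails, consider the integer vector $w$ constructed
in the proof of Theorem~\ref{thm:main}. It is twice an average of common bases,
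but it is not a sum of two common bases. So (ii) fails.

For the last assertion, suppose that the four words in \eqref{eq:tetra} are
dependent. The word $S\cup\{a',b',c'\}$ is a base. Hence a triple
$T\subseteq\{a,a',b,b',c,c'\}$ is a base of $M/S$ exactly when $S\cup T$ is a
base of $M$. The four triples in \eqref{eq:tetra} are not bases of $M/S$. Every
other triple shares two elements with one of them, and is therefore a base. So
the restriction of $M/S$ to these six elements is $M(K_4)$, with $\{a,a'\}$,
$\{b,b'\}$, $\{c,c'\}$ as its perfect matchings.
\end{proof}

A matroid is \emph{strongly base orderable} if for any two bases $B,B'$ there
is a bijection $\pi:B\to B'$ such that $(B\setminus X)\cup\pi(X)$ is a base for
every $X\subseteq B$. This class is closed under minors, duality and direct
sums, and it does not contain $M(K_4)$ (see \cite[Chapter~42]{Schrijver}).
Since $\dim B(N)=|E|-r$, we obtain the following.

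\begin{corollary}\label{cor:sbo}
Let $M$ be a strongly base orderable sparse paving matroid of rank $r$ on $E$.
Then $B(M)\cap B(N)$ has the ICP. In particular, every sum of common bases of
$M$ and $N$ can be rewritten as a sum with at most $|E|-r+1$ distinct common
bases.
\end{corollary}

Without the words ``sparse paving'', Corollary~\ref{cor:sbo} would be
equivalent to a positive answer to \cite[Question~1]{GR}. To see this, we use a
standard doubling construction (compare \cite{HKL}). Let $M_1,M_2$ be matroids
of equal rank on a set $V$. Let $M$ be the direct sum of $M_1$ and the dual of
$M_2$, the latter placed on a disjoint copy of $V$. Let each part of $N$
consist of an element of $V$ and its copy. Then $x\mapsto(x,\one-x)$ identifies
$B(M_1)\cap B(M_2)$ with $B(M)\cap B(N)$ and preserves the ICP in both
directions. If $M_1$ and $M_2$ are strongly base orderable, then so is $M$.

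The sufficient condition of \cite[Theorem~1]{GR} requires in particular that
$P\cap(w-P)$ be an integer polytope for all integer vectors $w$. This already
fails for three parts of size two and, in binary notation,
$R=\{000,110,101\}$. Indeed, $P_R\cap(\one-P_R)$ is three-dimensional, but its
only integer points are the words $100$ and $011$.

Most of our polytopes are not common base polytopes of two gammoids either. For
$r\ge6$ parts of size two, a greedy choice gives at least $2^r/r^2$ words at
pairwise distance at least three. Every subset of these words is a code without
tetrahedra, and is the family of dependent $r$-sets of a sparse paving matroid.
This gives at least $2^{2^r/r^2}$ different polytopes with the ICP. Gammoids
are representable, and by Nelson \cite{Nelson} there are at most $2^{n^3/4}$
representable matroids on a set of $n\ge12$ elements. So there are at most
$2^{4r^3}$ pairs of gammoids on $E$.

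Theorem~\ref{thm:main} also applies to delta-matroids. The complement of a
stable set of the cube graph on $\{0,1\}^r$ is the family of feasible sets of a
delta-matroid \cite{FMN}. When all parts have two elements, we identify words
with points of $\{0,1\}^r$ by keeping one coordinate from each part. The
argument for Theorem~\ref{thm:matroid} then gives the following.

\begin{corollary}
Let $R$ be a stable set of the cube graph on $\{0,1\}^r$, and let $P$ be the
convex hull of $\{0,1\}^r\setminus R$. If $R$ contains at most three vertices
of each three-dimensional face of the cube, then $P$ is a union of unimodular
simplices and has the ICP. Otherwise $P$ does not have the integer
decomposition property.
\end{corollary}

Thus, within this class, the tetrahedron of normalized volume two singled out
in \cite{Vallee} is the only obstruction.

The greedy step does not extend from partition matroids to arbitrary second
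matroids. Take the Fano matroid, the uniform matroid $U_{3,7}$ and $w=\one$.
Each line inequality has slack $5/3$ at $w$. Every base misses some line, so
subtracting it is stopped at $\lambda=5/6$ by a facet at distance two, before
any facet at distance one is reached. Here the ICP holds by \cite{GR}. We
therefore leave the following questions.

\begin{question}
Does Theorem~\ref{thm:matroid} hold for all paving matroids $M$?
\end{question}

\begin{question}
Does every common base polytope of two matroids that has the integer
decomposition property also have the ICP?
\end{question}

\end{document}
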